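# The Probability of a Successful Guess After a Short Conversation: An Exact Direct Product Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two parties hold $n$ instances of a problem and must solve all of them, exactly or within a distortion level, after exchanging at most $nR$ bits. The exponent of their best probability of success is characterized for every rate and every number of rounds, bounded or not, for both memoryless and worst-case inputs. Matching bounds for general problems were previously available only for one-way communication. The optimal protocol is universal: the parties guess the joint type of their inputs and then jointly guess a conversation. For exact computation with unbounded interaction, the exponent is shown to be computable. Finally, it is shown that the strong direct product theorem in terms of information complexity, which is known up to a logarithmic loss, is false without a loss.

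## I. Introduction

Suppose Alice holds $X^n$, Bob holds $Y^n$, and they want to compute $f(X_i,Y_i)$ for every $i$. For a memoryless source, the number of bits they need per instance is the *information complexity* of $f$ [2], [3]. With fewer bits they have to guess, and the probability that all $n$ guesses are right decays exponentially. Bounds on this probability are called direct product theorems in complexity theory and exponential strong converses in information theory. In this paper, we determine its exponent.

Our starting point is the analysis by Issa and Wagner [1] of an eavesdropper who sees $Y^n$ and makes one guess $Z^n$ about $X^n$. The eavesdropper first guesses the joint type, at polynomial cost, and then draws $Z^n$ from a conditional type class. Any desired joint type of $(X^n,Y^n,Z^n)$ is hit with probability about $2^{-nI(Z;X|Y)}$, and no strategy does better. Thus a party can act as though it depended on data it has not seen, at the price of a conditional mutual information.

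We apply this idea to every round of a conversation. The parties aim for a transcript in which a message may depend on the input of the *listener*, and they pay for that dependence in probability. Bits that do not fit in the budget are guessed, as the key is in [1]. We show that the resulting protocol is optimal (Theorem 1). The converse rests on one quantity, which can be computed from either party's side and which decreases in each round by exactly the price of that round. No loss therefore accumulates, however many rounds there are.

We then consider exact computation with unbounded interaction. We remove the limit over rounds from the formula and show that the exponent is computable (Theorem 2). We also show that it can be arbitrarily small at rates exponentially below the information complexity (Theorem 3).

The closest earlier result is due to Watanabe [4], who found the exponent for a single message from Alice to Bob. That result is the one-round, memoryless case of Theorem 1 in which only Bob produces an output. Our model allows an output common to both parties and a further output by Bob. It does not allow separate outputs by both parties, which at rate zero would include the parallel repetition of arbitrary games.

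## II. Direct Product Theorems

The rates needed for reliable interactive source coding were found by Kaspi [5], Ma and Ishwar [3], and Braverman and Rao [2]. The number of rounds cannot be bounded in general, even for the AND of two bits [6].

One line of work on lower rates seeks bounds whose constants do not depend on the problem. Jain, Pereszlényi, and Yao [7] treated a bounded number of rounds, and Braverman, Rao, Weinstein, and Yehudayoff [8] treated general protocols. Braverman and Weinstein [9] showed that if one instance requires information $I$, then $T$ bits solve $n$ instances with probability $2^{-\Omega(n)}$, provided $T$ is below $nI$ by a factor logarithmic in $T$. These results do not identify the exponent, and they leave open whether a loss is needed.

A second line fixes the problem and lets $n$ grow. Exact exponents are classical for lossy compression [10] and Slepian–Wolf coding [11]. For Wyner–Ziv coding, Oohama [12] obtained a bound by replacing Markov constraints with penalties. Watanabe [4], building on [13], found the penalties that make it tight; see [14] for the second-order regime. Tyagi and Watanabe [15] proved the strong converse for interactive computation by conditioning the source on success, but without a matching exponent. We use the same change of measure.

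## III. Interactive Guessing

Alice observes $x^n\in\mathcal X^n$ and Bob observes $y^n\in\mathcal Y^n$. In a deterministic $r$-round protocol of rate $R\ge0$, they exchange messages $M_1,\dots,M_r$, with Alice speaking in the odd rounds. Each $M_j$ is a function of the speaker's sequence and $M^{j-1}$, and lies in a prefix-free set of binary strings determined by $M^{j-1}$. The total length is at most $nR$, so there are at most $2^{nR}$ transcripts. We write $r=\infty$ when any finite number of rounds is allowed. A randomized protocol is a deterministic one chosen by public coins.

At the end, each party outputs a sequence in $\mathcal V^n$, and Bob also outputs $z^n\in\mathcal Z^n$. They *succeed* if the first two sequences are equal, say to $v^n$, and
$$\frac1n\sum_{i=1}^n d(x_i,y_i,v_i,z_i)\le D .$$
Either $\mathcal V$ or $\mathcal Z$ may be a singleton. We assume the following.

- **(A1)** The alphabets are finite, and $d$ takes values in $[0,\infty)$.
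- **(A2)** $D\ge\max_{x,y}d_0(x,y)$, where $d_0(x,y)=\min_{v,z}d(x,y,v,z)$.

Let $S_{n,r}(P,R)$ be the largest probability of success when the input pairs are i.i.d. with law $P$. For a nonempty promise $\Omega\subseteq\mathcal X\times\mathcal Y$, let $S_{n,r}(\Omega,R)$ be the largest probability of success that a randomized protocol can guarantee for every input in $\Omega^n$.

Logarithms are to the base 2, $h$ is the binary entropy, and $L=\log(|\mathcal X||\mathcal Y|)$. Consider a law $\Lambda$ of finite-valued variables $(X,Y,U_1,\dots,U_r,V,Z)$ in which $V$ is a function of $U^r$. No Markov condition is imposed. Define
$$a_j=I(U_j;X|Y,U^{j-1}),\qquad b_j=I(U_j;Y|X,U^{j-1}),\qquad c=I(Z;X|Y,U^r).$$
Let $m_j=\max\{a_j,b_j\}$. Let $\ell_j=b_j$ for odd $j$ and $\ell_j=a_j$ for even $j$, so that $\ell_j$ measures the dependence of $U_j$ on the listener's input. Set
$$J(\Lambda,R)=c+\max\Big\{\sum_{j}\ell_j,\ \sum_j m_j-R\Big\}.\tag{1}$$
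We call $\Lambda$ *feasible* if $\mathbf E_\Lambda[d]\le D$, and define
$$F_r(Q,R)=\inf\{J(\Lambda,R):\ \Lambda\text{ feasible},\ \Lambda_{XY}=Q\},\qquad F_\infty=\inf_r F_r .$$
In $F_\infty$ we may replace $\ell_j$ by $\min\{a_j,b_j\}$, since inserting constant variables assigns each $U_j$ to whichever speaker we like.

The following properties are proved in Appendix A.

**Proposition 1.** Fix $R\ge0$ and $r\in\{1,2,\dots,\infty\}$.

- **(P1)** $F_r(Q,R)$ is continuous in $Q$.
- **(P2)** For every $\epsilon>0$, all large $n$, and every $n$-type $Q$, there is a feasible $n$-type $\Lambda_Q$ with marginal $Q$, at most $r$ rounds, and $J(\Lambda_Q,R)\le F_r(Q,R)+\epsilon$. Its number of rounds and its alphabet sizes are bounded independently of $n$ and $Q$.
- **(P3)** For finite $r$, the infimum is attained with each $U_j$ taking at most $|\mathcal X||\mathcal Y|+2r+2$ values.

**Theorem 1.** Under (A1) and (A2), for every $P$, $\Omega$, $R\ge0$, and $r\in\{1,2,\dots,\infty\}$,
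$$\lim_{n\to\infty}-\frac1n\log S_{n,r}(P,R)=E_r(P,R):=\min_Q\big[D(Q\|P)+F_r(Q,R)\big],\tag{2}$$
$$\lim_{n\to\infty}-\frac1n\log S_{n,r}(\Omega,R)=\max_{Q:\,Q(\Omega)=1}F_r(Q,R).\tag{3}$$
Moreover, $S_{n,r}(P,R)\le2^{-nE_r(P,R)}$ for every $n$.

*Remark 1.* Suppose $R=0$ and $\mathcal V$ is a singleton. Then $J\ge c+\sum_j a_j\ge I(Z;X|Y)$, with equality for constant $U^r$. So $F_r(Q,0)$ is the conditional rate-distortion function, which governs the eavesdropper of [1].

### A. Achievability

The first lemma lets two parties make the same guess. It is a finite form of min-wise sampling [16] and of the Poisson matching lemma [17], which is also used in [4].

**Lemma 2.** A speaker holds a set $\mathcal A$ and a listener holds a set $\mathcal B$, both inside a known finite set. Using public coins and a $k$-bit message, they can each select an element so that, for every nonempty $\mathcal C\subseteq\mathcal A\cap\mathcal B$,
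$$\Pr(\text{both select the same element of }\mathcal C)\ge\frac{|\mathcal C|}{|\mathcal A|+2^{-k}|\mathcal B|}.$$

*Proof.* The coins order the known set uniformly at random and give its elements independent uniform $k$-bit labels. The speaker selects the first element of $\mathcal A$ and sends its label. The listener selects the first element of $\mathcal B$ with that label. A party with no candidate acts arbitrarily.

Fix $u\in\mathcal C$, and let $\mathcal B_u$ consist of the elements of $\mathcal B\setminus\mathcal A$ that have the same label as $u$. Both parties select $u$ if it comes first in $\mathcal A\cup\mathcal B_u$. By Jensen's inequality, this has probability
$$\mathbf E\frac1{|\mathcal A|+|\mathcal B_u|}\ge\frac1{|\mathcal A|+2^{-k}|\mathcal B|}.$$
Summing over $u$ gives the claim. ∎

Fix $\epsilon>0$. The parties use the public coins to choose an $n$-type $Q$ uniformly at random. With probability at least $(n+1)^{-|\mathcal X||\mathcal Y|}$, it is the joint type of $(x^n,y^n)$. We condition on this event.

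Let $\Lambda=\Lambda_Q$ be given by (P2). Let $r'$ be its number of rounds and $N$ the size of its joint alphabet. Choose $R_j\in[0,m_j-\ell_j]$ with
$$\sum_jR_j=\min\Big\{R,\ \sum_j(m_j-\ell_j)\Big\}.$$
Then $c+\sum_j(m_j-R_j)=J(\Lambda,R)$.

In round $j$ each party selects a length-$n$ sequence $\mathbf u_j$. Call the first $j$ rounds *good* if the parties' selections agree and $(x^n,y^n,\mathbf u_1,\dots,\mathbf u_j)$ has type $\Lambda_{XYU^j}$. Alice's candidates in round $j$ are the sequences that give type $\Lambda_{XU^j}$ together with $x^n$ and her earlier selections. Bob's candidates are defined by $\Lambda_{YU^j}$ in the same way. They apply Lemma 2 with fresh coins and $k=\lfloor nR_j\rfloor$.

Suppose the first $j-1$ rounds are good, and let $\mathcal C$ be the set of sequences that would make round $j$ good. A conditional type class with conditional entropy $H$ has between $(n+1)^{-N}2^{nH}$ and $2^{nH}$ elements [10, Lemma 2.5]. Hence the speaker's set $\mathcal A$ and the listener's set $\mathcal B$ satisfy
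$$\frac{|\mathcal A|}{|\mathcal C|}\le(n+1)^N2^{n\ell_j},\qquad \frac{|\mathcal B|}{|\mathcal C|}\le(n+1)^N2^{nm_j}.$$
Since $\ell_j\le m_j-R_j$, round $j$ is good with conditional probability at least $\frac13(n+1)^{-N}2^{-n(m_j-R_j)}$.

After the last round, each party computes $v^n$ symbol by symbol from its selections. Bob draws $z^n$ uniformly from the conditional type class that $\Lambda$ specifies given $y^n$ and his selections. If all rounds were good, the same counting shows that the whole tuple has type $\Lambda$ with probability at least $(n+1)^{-N}2^{-nc}$. This last step is the eavesdropper's guess in [1].

A tuple of type $\Lambda$ is a success, because $\Lambda$ is feasible. Since $r'$ and $N$ are bounded, for all large $n$ and every input of joint type $Q$,
$$\Pr(\text{success}\mid x^n,y^n)\ge2^{-n(F_r(Q,R)+2\epsilon)}.\tag{4}$$
This gives the achievability of (3). For (2), choose types $Q_n$ that converge to a minimizer and are supported within the support of $P$. The class of $Q_n$ has probability at least $(n+1)^{-|\mathcal X||\mathcal Y|}2^{-nD(Q_n\|P)}$, so (4) and (P1) give the result.

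*Remark 2.* The protocol depends on neither $P$ nor $\Omega$.

### B. Converse

**Lemma 3.** Fix a deterministic protocol of rate $R$ with $r<\infty$ rounds. Let $(X^n,Y^n)$ have any law supported on inputs on which the protocol succeeds, and let $Q$ be the average of the laws of the pairs $(X_i,Y_i)$. Then
$$nF_r(Q,R)\le\Delta:=nH(Q)-H(X^n,Y^n).$$

*Proof.* Let $\kappa_j$ be the conditional entropy of $M_j$ given $M^{j-1}$ and the listener's sequence. Then
$$\sum_j\kappa_j\le H(M^r)\le nR.\tag{5}$$
From now on, we append the common output $V^n$ to $M_r$. Each party can compute $V^n$ from its own sequence and the transcript. Hence $M_r$ is still a function of the speaker's sequence and $M^{r-1}$, and $\kappa_r$ is unchanged.

Let $\tau$ be uniform on $\{1,\dots,n\}$ and independent of the inputs. We use the standard auxiliary variables [3], [5]:
$$(X,Y,V,Z)=(X_\tau,Y_\tau,V_\tau,Z_\tau),\qquad U_1=(\tau,X^{\tau-1},Y_{\tau+1}^n,M_1),\qquad U_j=M_j\quad(j\ge2).$$
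Their law $\Lambda$ is feasible and has marginal $Q$. For $1\le j\le r$,
$$\begin{aligned}
nH(X|Y,U^j)-nH(Y|X,U^j)
&=\sum_i\big[H(X_i|X^{i-1},Y_i^n,M^j)-H(Y_i|X^i,Y_{i+1}^n,M^j)\big]\\
&=\sum_i\big[H(X^i,Y_{i+1}^n|M^j)-H(X^{i-1},Y_i^n|M^j)\big]\\
&=H(X^n|M^j)-H(Y^n|M^j)\\
&=H(X^n|Y^n,M^j)-H(Y^n|X^n,M^j).
\end{aligned}$$
We may therefore define one number in two ways:
$$g_j:=nH(X|Y,U^j)-H(X^n|Y^n,M^j)=nH(Y|X,U^j)-H(Y^n|X^n,M^j).\tag{6}$$

Consider a round $j\ge2$ in which Alice speaks. Conditioning on $M_j$ leaves $H(Y^n|X^n,M^{j-1})$ unchanged and lowers $H(X^n|Y^n,M^{j-1})$ by $\kappa_j$. The two forms of (6) give
$$nb_j=g_{j-1}-g_j,\qquad na_j=g_{j-1}-g_j+\kappa_j .$$
When Bob speaks, $a_j$ and $b_j$ are interchanged. In both cases,
$$n\ell_j=g_{j-1}-g_j,\qquad nm_j=g_{j-1}-g_j+\kappa_j\qquad(j\ge2).\tag{7}$$

For the first round, (6) gives
$$\begin{aligned}
nb_1&=nH(Y|X)-H(Y^n|X^n)-g_1\le\Delta-g_1,\\
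na_1&=nH(X|Y)-H(X^n|Y^n)+\kappa_1-g_1\le\Delta+\kappa_1-g_1,
\end{aligned}\tag{8}$$
where the inequalities use $H(X^n)\le nH(X)$ and $H(Y^n)\le nH(Y)$.

Finally, $Z_i$ is a function of $(Y^n,M^r)$, so
$$\begin{aligned}
nc&=nH(X|Y,U^r)-\sum_iH(X_i|X^{i-1},Y_i^n,M^r,Z_i)\\
&\le nH(X|Y,U^r)-\sum_iH(X_i|X^{i-1},Y^n,M^r)=g_r .
\end{aligned}\tag{9}$$
When (7)–(9) are added, the terms $g_j$ cancel. Together with (5), this yields
$$n\Big(c+\sum_j\ell_j\Big)\le\Delta,\qquad n\Big(c+\sum_jm_j\Big)\le\Delta+nR .$$
Hence $nJ(\Lambda,R)\le\Delta$. ∎

For (2), it suffices to consider a deterministic protocol with success probability $S>0$. Apply Lemma 3 to $\tilde P$, the law $P^n$ conditioned on success. Then
$$-\log S=D(\tilde P\|P^n)=nD(Q\|P)+\Delta\ge nE_r(P,R).$$
This also covers $r=\infty$, since $F_\infty\le F_r$ for each finite $r$.

For (3), let $Q$ be an $n$-type on $\Omega$. Apply Lemma 3 to the uniform law on the successful inputs of type $Q$, if there are any. It shows that their number is at most $2^{n(H(Q)-F_r(Q,R))}$. Every deterministic protocol thus succeeds on at most a fraction $(n+1)^{|\mathcal X||\mathcal Y|}2^{-nF_r(Q,R)}$ of the type class. Averaging over the coins gives the same bound on $S_{n,r}(\Omega,R)$. Letting $Q$ approach a maximizer and using (P1) completes the proof of Theorem 1.

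## IV. Exact Computation with Unbounded Interaction

We now take $r=\infty$ and $D=0$, so that every coordinate must satisfy the relation $d=0$. For $\lambda\in[0,1]$, define
$$G_\lambda(Q)=\inf_\Lambda\Big\{c+\sum_j\big[\lambda\max\{a_j,b_j\}+(1-\lambda)\min\{a_j,b_j\}\big]\Big\},$$
where $\Lambda$ is feasible and has marginal $Q$. Let $G^1_\lambda$ be the same infimum with a single variable $U_1$. By the proof of (P3), it is a finite-dimensional minimum. Let
$$\phi_\lambda(Q)=\lambda H_Q(X|Y)+(1-\lambda)H_Q(Y|X).$$

**Theorem 2.** For $D=0$,
$$F_\infty(Q,R)=\max_{0\le\lambda\le1}\,[G_\lambda(Q)-\lambda R].\tag{10}$$
If $\lambda\ge1/2$, then $G_\lambda=G^1_\lambda$. If $\lambda<1/2$, then $G_\lambda$ is the largest function $G\le G_\lambda^1$ for which both $G-\phi_\lambda$ and $G-\phi_{1-\lambda}$ are convex. Given the relation and rational $P$ and $R$, the exponent $E_\infty(P,R)$ can be computed to any prescribed accuracy.

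For information complexity itself, a description by convexity is due to Ma and Ishwar [18], and computability is due to Braverman and Schneider [19].

To *compute a function* $f$, we let $\mathcal Z$ be a singleton and set $d=\mathbf 1\{v\ne f(x,y)\}$. Consider a finite randomized protocol for one instance. Let $U$ be its transcript, including the public coins, and suppose $U$ determines the output. The *information cost* of the protocol is $I(U;X|Y)+I(U;Y|X)$. Let $\mathrm{IC}_\epsilon(f,P)$ be the infimum of this cost over protocols with error probability at most $\epsilon$ under $P$.

**Theorem 3.** There is a constant $C$ such that, for all large $k$, some Boolean function $f$ and source $P$ satisfy
$$\mathrm{IC}_{1/3}(f,P)\ge\frac{2^{k/2}}{21}\qquad\text{and}\qquad E_\infty(P,Ck)\le2^{1-k/2}.$$

Hence there is no constant $\alpha>0$ such that a budget of $\alpha n\,\mathrm{IC}_{1/3}(f,P)$ bits always forces the success probability below $2^{-\alpha n}$, even among functions of large information complexity. In particular, the logarithmic loss in [9] cannot be replaced by a constant. The theorem concerns memoryless inputs, and we do not settle the corresponding question for worst-case inputs.

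### A. Applications of Theorem 1

*1) Data exchange.* Let $f(x,y)=(x,y)$, the problem studied in [20]. Write $H_1=H_Q(X|Y)$ and $H_2=H_Q(Y|X)$. For every $r\ge2$,
$$F_r(Q,R)=\max\Big\{0,\ H_1-R,\ H_2-R,\ \frac{H_1+H_2-R}{2}\Big\}.$$
Indeed, $\sum_ja_j=H_1$ and $\sum_jb_j=H_2$, and $\ell_j+m_j\ge a_j+b_j$. This gives the lower bound.

For the upper bound, let $U_1$ reveal $X$, and also $Y$ when an independent coin comes up heads. Let $U_2=Y$. By the choice of the bias, $s=b_1$ can be any number in $[0,\min\{H_1,H_2\}]$. Then $J=\max\{s,H_1+H_2-s-R\}$, and minimizing over $s$ gives the formula. Where the last term is the largest, a missing bit costs only half a bit of exponent, because one lucky guess serves both directions.

*2) The threshold.* The following lemma is proved in Appendix A.

**Lemma 4.** If $\Lambda\ge(1-\eta)\hat\Lambda$ entrywise, then $(1-\eta)J(\hat\Lambda,R)\le J(\Lambda,R)+\eta R+h(\eta)$.

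Suppose a protocol for $f$ has error at most $\epsilon$ and information cost at most $I$. Its law $\Lambda$, with the public coins placed in $U_1$, has $\ell_j=0$ for all $j$. Hence $J(\Lambda,I)=0$. Conditioning on a correct output gives a feasible $\hat\Lambda$ with $\Lambda\ge(1-\epsilon)\hat\Lambda$. Therefore,
$$E_\infty(P,I)\le\log\frac1{1-\epsilon}+\frac{\epsilon I+h(\epsilon)}{1-\epsilon}.\tag{11}$$

Conversely, suppose $D(Q\|P)+J(\Lambda,R)\le\delta$ for a feasible $\Lambda$ with marginal $Q$. Let each speaker draw $U_j$ from its conditional law under $\Lambda$ given the speaker's input and $U^{j-1}$. This is an ordinary protocol, and its law $\Lambda'$ under $P$ satisfies
$$D(\Lambda\|\Lambda')=D(Q\|P)+\sum_j\ell_j\le\delta .$$
Also, $\sum_j(a_j+b_j)\le R+2\delta$. Conditional entropy has a modulus of continuity in total variation that does not depend on the conditioning alphabet [21]. By Pinsker's inequality, the protocol therefore has error $o(1)$ and information cost at most $R+o(1)$ as $\delta\to0$.

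Since $E_\infty$ is nonincreasing and 1-Lipschitz in $R$, it vanishes exactly when $R\ge\lim_{\epsilon\downarrow0}\mathrm{IC}_\epsilon(f,P)$. This agrees with [2] and [15].

### B. Proof of Theorem 2

Consider the pairs
$$(s,t)=\Big(c+\sum_j\min\{a_j,b_j\},\ c+\sum_j\max\{a_j,b_j\}\Big)$$
that arise from feasible laws with marginal $Q$. They form a bounded convex set. To mix two laws, announce an independent coin and then run the chosen law, using disjoint sets of rounds for the two. The minimax theorem, applied to
$$\max\{s,t-R\}=\max_{0\le\lambda\le1}[(1-\lambda)s+\lambda(t-R)],$$
gives (10).

If $\lambda\ge1/2$, the cost of a round is the larger of $\lambda a_j+(1-\lambda)b_j$ and $(1-\lambda)a_j+\lambda b_j$. This is subadditive in $(a_j,b_j)$. Merging $U^r$ into one variable adds these pairs, so it cannot increase the cost. Thus $G_\lambda=G^1_\lambda$.

If $\lambda<1/2$, the cost of a round is the smaller of the same two expressions. Let $Q_j$ be the conditional law of $(X,Y)$ given $U^j$, viewed as a random pmf. The two expressions are
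$$\mathbf E\phi(Q_{j-1})-\mathbf E\phi(Q_j),\qquad \phi\in\{\phi_\lambda,\phi_{1-\lambda}\}.$$

Suppose $G$ has the stated properties. By Jensen's inequality, $\mathbf EG(Q_{j-1})-\mathbf EG(Q_j)$ is at most the cost of round $j$. Since $D=0$, the law $\Lambda$ remains feasible when conditioned on $U^r$. Hence $\mathbf EG(Q_r)\le\mathbf EG^1_\lambda(Q_r)\le c$. Summing gives $G\le G_\lambda$.

It remains to check that $G_\lambda$ has these properties. Clearly $G_\lambda\le G^1_\lambda$. Given $Q=\sum_iw_iQ^{(i)}$, let $U_1$ be the index $i$, and follow it with nearly optimal laws for the $Q^{(i)}$ in disjoint rounds. For either $\phi$, this gives
$$G_\lambda(Q)\le\phi(Q)-\sum_iw_i\phi(Q^{(i)})+\sum_iw_iG_\lambda(Q^{(i)}),$$
which is the required convexity. Computability is proved in Appendix B. ∎

### C. Proof of Theorem 3

We use the bursting noise function of Ganor, Kol, and Raz, extended arbitrarily to a total function. The next statement consists of their information upper bound and their relative discrepancy bound, with weakened constants.

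**Lemma 5 ([22]).** There is a constant $C$ such that, for all large $k$, there are a Boolean function $f$ and pmfs $\mu,\rho$ on a finite set $\mathcal X\times\mathcal Y$ with the following properties.

1. Under $\mu$, some protocol for $f$ has error at most $2^{-k}$ and information cost at most $Ck$.
2. Every rectangle $\Gamma$ with $\rho(\Gamma)\ge\delta:=2^{-2^k}$ satisfies $\mu(\Gamma\cap f^{-1}(v))\ge0.45\,\rho(\Gamma)$ for $v=0,1$.

We show that a protocol that is accurate under $\mu$ must reveal much information under $\rho$. The argument adapts the sampling method of [23]. Relative discrepancy was related to prior-free information complexity in [24].

**Lemma 6.** Any protocol for $f$ with error at most $0.4$ under $\mu$ has information cost $I\ge2^k/20-3$ under $\rho$.

*Proof.* The probability of transcript $u$ on input $(x,y)$ factors as $\alpha(u,x)\beta(u,y)$. Let
$$\bar\alpha(u,y)=\sum_x\rho(x|y)\alpha(u,x),\qquad\bar\beta(u,x)=\sum_y\rho(y|x)\beta(u,y),$$
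where undefined conditional laws are chosen arbitrarily. Under $\rho$,
$$I=\mathbf E\log(\alpha/\bar\alpha)+\mathbf E\log(\beta/\bar\beta).$$
The negative part of a log-likelihood ratio has mean less than 1. Set $t=10(I+2)$. By Markov's inequality, both ratios are at most $2^t$ with probability at least $0.9$.

On the triples $(u,s_1,s_2)$ with $s_1,s_2\ge0$, take the product of counting and Lebesgue measure. The sets
$$\mathcal A_x=\{s_1\le\alpha(u,x),\ s_2\le2^t\bar\beta(u,x)\},\qquad
\mathcal B_y=\{s_1\le2^t\bar\alpha(u,y),\ s_2\le\beta(u,y)\}$$
each have measure $2^t$. Let $w_v(x,y)$ be the measure of the part of $\mathcal A_x\cap\mathcal B_y$ on which $u$ has output $v$. Each $u$ contributes at most $\alpha\beta$, with equality when both ratios are at most $2^t$. Hence
$$w_v(x,y)\le\Pr(V=v\mid x,y),\qquad\mathbf E_\rho[w_0+w_1]\ge0.9 .$$

Draw a Poisson process of intensity $\theta=4^{-t}/1000$ on the triples with output $v$. Let $\Gamma_v$ be the rectangle of pairs $(x,y)$ for which $\mathcal A_x$ and $\mathcal B_y$ each contain a point. This happens exactly when there is a point in their intersection, or a point in each of their two differences. Therefore,
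$$\theta w_v-\theta^2\le\Pr\big((x,y)\in\Gamma_v\big)\le\theta w_v+\theta^24^t .$$
By Lemma 5, we always have $\mu(\Gamma_v\cap\{f\ne v\})\ge0.45(\rho(\Gamma_v)-\delta)$. Taking expectations and summing over $v$,
$$0.4\,\theta+\theta^24^t\ge0.45\,(0.9\,\theta-2\theta^2-2\delta).$$
Thus $\delta/\theta\ge0.003$, so that $4^t\delta\ge2^{-19}$. This gives $20(I+2)\ge2^k-19$, and the claim follows. ∎

Now let $\eta=2^{-k/2}$ and $P=(1-\eta)\mu+\eta\rho$. Since $D(Q\|P)\le D(Q\|\mu)-\log(1-\eta)$, Lemma 5 and (11) give, for large $k$,
$$E_\infty(P,Ck)\le-\log(1-\eta)+O(k2^{-k})\le2\eta .$$

On the other hand, a protocol with error at most $1/3$ under $P$ has error at most $0.4$ under $\mu$. Let $B$ indicate the component of the mixture from which the input is drawn. Since $B-(X,Y)-U$ is a Markov chain,
$$I(U;X|Y)=I(U;X,B|Y)\ge I(U;X|Y,B)\ge\eta I_\rho(U;X|Y).$$
The same holds with $X$ and $Y$ interchanged. By Lemma 6, $\mathrm{IC}_{1/3}(f,P)\ge\eta(2^k/20-3)\ge2^{k/2}/21$ for large $k$. ∎

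## Appendix A: Proofs of Lemma 4 and Proposition 1

### A. Proof of Lemma 4

Realize $\Lambda$ with a binary variable $B$ such that $\Pr(B=0)=1-\eta$ and the conditional law given $B=0$ is $\hat\Lambda$. Let $\gamma_j=I(U_j;B|X,Y,U^{j-1})$ and $\gamma_0=I(Z;B|X,Y,U^r)$. Then
$$(1-\eta)\hat a_j\le I(U_j;X|Y,U^{j-1},B)\le I(U_j;X,B|Y,U^{j-1})=a_j+\gamma_j .$$
Similarly, $(1-\eta)\hat b_j\le b_j+\gamma_j$ and $(1-\eta)\hat c\le c+\gamma_0$. By the chain rule, $\sum_{j\ge0}\gamma_j\le H(B)=h(\eta)$. Substituting in (1) proves the lemma. ∎

### B. Proof of (P1) and (P2)

Write $\Lambda=QK$, where $K$ is a channel from $(X,Y)$ to the remaining variables. Let $\sigma(Q)=D-\mathbf E_Qd_0$, which is nonnegative by (A2). Feasibility means $\mathbf E_{QK}[d-d_0]\le\sigma(Q)$.

Let $K_0$ be the deterministic channel that sets $U_1=(X,Y)$, using new symbols, makes the later $U_j$ constant, and chooses $(V,Z)$ to attain $d_0$. Then $J(QK_0,R)\le L$. Let $K^\theta$ use $K_0$ with probability $\theta$ and $K$ otherwise, with the choice recorded in $U_1$. This multiplies $\mathbf E[d-d_0]$ by $1-\theta$. It averages the terms $a_j,b_j,c$, in which $J$ is convex, so it raises $J$ by at most $\theta L$.

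*Lower semicontinuity.* Let $Q_i\to Q$, and let $Q_iK_i$ be feasible and within $o(1)$ of optimal. We have $Q_i\ge(1-\eta_i)Q$ for some $\eta_i\to0$. Hence
$$\mathbf E_{QK_i}[d-d_0]\le\sigma(Q)+o(1).$$
If $\sigma(Q)>0$, then $QK_i^{\theta_i}$ is feasible for some $\theta_i\to0$, and Lemma 4 applies to $Q_iK_i\ge(1-\eta_i)QK_i$.

If $\sigma(Q)=0$, the event $d=d_0$ has probability $1-o(1)$ under $K_i(\cdot|x,y)$ for each $(x,y)$ in the support of $Q$. Conditioning each of these laws on that event gives a feasible $Q\hat K_i$ with $Q_iK_i\ge(1-o(1))Q\hat K_i$, and Lemma 4 applies again. In both cases, $F_r(Q,R)\le F_r(Q_i,R)+o(1)$.

*Upper semicontinuity.* Fix $Q$ and a nearly optimal $K$, taken equal to $K_0$ outside the support of $Q$. If $\sigma(Q)=0$, then $K$ always attains $d_0$, so it is feasible for every input law. If $\sigma(Q)>0$, replace $K$ by $K^\theta$ with $\theta$ small, which makes the constraint strict. In both cases, one channel $K$ is nearly optimal at $Q$ and feasible for all $Q'$ near $Q$. Since $J(Q'K,R)$ is continuous in $Q'$, this proves (P1).

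By (P1), that channel is within $\epsilon/2$ of optimal throughout a neighborhood of $Q$. Finitely many such neighborhoods cover the simplex. Given an $n$-type $Q'$, take the channel of a neighborhood that contains it. Round each entry of $Q'K$ down to a multiple of $1/n$, and assign the remaining mass of each $(x,y)$ to the output of $K_0$. The result is an $n$-type with marginal $Q'$ and no larger distortion. It is within $O(1/n)$ of $Q'K$, so the uniform continuity of $J$ on each of the finitely many alphabets proves (P2). ∎

### C. Proof of (P3)

For $j=1,\dots,r$ in turn, and for each value $u^{j-1}$, we change the conditional pmf of $U_j$ while keeping the law of the other variables given $U^j$. We preserve the following quantities, conditioned on $u^{j-1}$:

- the law of $(X,Y)$ and the expected distortion;
- $H(X|Y,U^i)$ and $H(Y|X,U^i)$ for $j\le i\le r$;
- $I(Z;X|Y,U^r)$.

These are at most $|\mathcal X||\mathcal Y|+2r+1$ linear constraints, so Carathéodory's theorem gives the stated support size. Neither this change nor relabeling $U_j$ separately for each $u^{j-1}$ affects $J$ or feasibility. The infimum is then attained by compactness. ∎

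## Appendix B: Proof of Computability in Theorem 2

We work in nats in this appendix. Enumerating feasible laws with rational entries gives upper bounds that converge to $E_\infty(P,R)$. It suffices to enumerate lower bounds that also converge to it.

Since $D=0$, feasibility only restricts the support of the channel. So $G^1_\lambda$ is a minimum over finitely many fixed rational polytopes, and it is a computable continuous function for rational $\lambda$. The function $G_\lambda$ is $L$-Lipschitz in $\lambda$. It is continuous in $Q$ by (P1), because
$$G_\lambda(Q)=\min_{0\le R\le L}[F_\infty(Q,R)+\lambda R].$$
By (2) and (10), it remains to enumerate, for each rational $\lambda<1/2$, computable functions below $G_\lambda$ that come uniformly close to it.

Call $G(Q)=p(Q)-q\,[H_Q(X)+H_Q(Y)]$ a *certificate* if $p$ is a rational polynomial, $q$ is rational, $G<G^1_\lambda$ on the simplex, and $G-\phi$ is convex for both $\phi\in\{\phi_\lambda,\phi_{1-\lambda}\}$. The Hessians are rational functions, so convexity is decidable by Tarski's theorem. The strict inequality can be verified in finite time whenever it holds. Certificates can therefore be enumerated, and Section IV-B shows that each lies below $G_\lambda$.

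To see that good certificates exist, fix a small rational $s>0$ and a pmf $\nu$, and let $Q^\nu=(1-s)Q+s\nu$. Let $B$ indicate the component of this mixture, and put $\psi_\nu(Q)=H(B|X)+H(B|Y)\le2h(s)$. By the chain rule, up to a constant,
$$\phi_\lambda(Q^\nu)-\psi_\nu(Q)-\phi_\lambda(Q)=-s\phi_\lambda(Q)-H(B|X,Y)-\lambda H(B|X)-(1-\lambda)H(B|Y).$$
The right side is convex in $Q$, and the same holds with $1-\lambda$ in place of $\lambda$. Hence $G_\lambda(Q^\nu)-\psi_\nu(Q)$ satisfies both convexity conditions.

Average this function over $\nu$, using a smooth density with compact support in the interior of the simplex. For small $s$, the average $\tilde G$ is within $\epsilon$ of $G_\lambda$. Moreover, $\tilde G+(1-s)[H_Q(X)+H_Q(Y)]$ is smooth on a neighborhood of the simplex in its affine hull. The function $\tilde G+\epsilon\|Q\|_2^2-3\epsilon$ lies between $G_\lambda-4\epsilon$ and $G_\lambda-\epsilon$, and it satisfies both convexity conditions with a uniform margin. Approximating its smooth part in $C^2$ by a rational polynomial gives a certificate within $5\epsilon$ of $G_\lambda$. ∎
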